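# $K_2$-regularity and regularity: cones, torus actions, and degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorst conjectured that a $K_{d+1}$-regular ring of dimension $d$ is regular. Recent work suggests that $K_2$-regularity may suffice in every dimension. We prove this stronger statement for all flat, standard graded algebras over a ring of integers, where the vanishing of the single group $NK_2$ is already enough. We also show that $K_2$-regularity passes to the fixed locus of a torus action. This yields the stronger statement, in every characteristic, for toric, Schubert and determinantal varieties. Finally, we prove that every smoothing of a $K_2$-regular isolated complex singularity has rationally acyclic Milnor fibre. The question for arbitrary rings remains open.

MSC: 19D35 (primary), 19D55, 14B05 (secondary).

## 0. Introduction and statements of main results

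Algebraic $K$-theory of singular rings satisfies neither excision nor homotopy invariance. M. Morrow [Mo] showed that, for commutative Noetherian rings, excision is restored by passing to all powers of the ideal at once. This was an ingredient in the proof by M. Kerz, F. Strunk and G. Tamme [KST1] of Weibel's conjecture, by which homotopy invariance holds in sufficiently negative degrees. This paper concerns the opposite problem: how early must a singularity be visible as a failure of homotopy invariance?

Write $NK_n(A)=\ker(K_n(A[t])\to K_n(A))$. The ring $A$ is *$K_n$-regular* if $K_n(A)\cong K_n(A[t_1,\dots,t_r])$ for all $r$. T. Vorst [Vo1] conjectured that a $K_{d+1}$-regular ring of dimension $d$, essentially of finite type over a field, is regular, and proved it for $d\le1$ [Vo1, Vo2]. It was proved in characteristic zero by G. Cortiñas, C. Haesemeyer and C. Weibel [CHW]. For algebras of finite type over a perfect field it is due to Kerz, Strunk and Tamme [KST2], following T. Geisser and L. Hesselholt [GH].

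The bound $d+1$ is not known to be sharp for any $d>1$. This leads to the following question.

**Question 0.1.** Is every $K_2$-regular, commutative, Noetherian ring regular?

The number $2$ cannot be lowered, since $k[x,y]/(xy)$ is $K_1$-regular for every regular ring $k$. In characteristic zero, Haesemeyer and Weibel [HW] proved that $K_2$-regular affine algebras are normal, and asked the question for surfaces. W. Shen [Sh] answered it for local complete intersections, and Haesemeyer and G. Henderson-Walshe [HH] for toric varieties. Finite quotient singularities are studied by M. Satriano and Shen [SS].

We do not settle Question 0.1 in general. We treat three large classes of singularities, with no restriction on the dimension and no complete intersection hypothesis. The first consists of all cones over an arithmetic base. A graded $k$-algebra $A$ is *standard graded* if $A_0=k$ and $A$ is generated by finitely many elements of degree one.

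**Theorem 0.2** (See Thm. 2.1 and Corol. 2.2). *Let $k$ be the ring of integers of a number field, and $A$ a flat, standard graded $k$-algebra. The following are equivalent:*

1. *$A$ is regular.*
2. *$NK_2(A)=0$.*
3. *$NK_n(A)=0$ for some even $n\ge2$.*
4. *$A$ is the symmetric algebra of a finitely generated projective $k$-module.*

Next we turn to torus actions. The fixed locus of a torus on a smooth variety is smooth, and $K_2$-regularity turns out to have the same permanence property.

**Theorem 0.3** (See Thm. 3.1). *Let $A$ be a $\mathbb Z$-graded Noetherian ring, and $\bar A$ its quotient by the ideal generated by the homogeneous elements of non-zero degree. Let $n\le2$. If $A$ is $K_n$-regular, then so is $\bar A$.*

The same method controls the defining equations of $A$. It reduces Question 0.1 for multigraded rings to the case of gradings of rank one (Thm. 3.2), and gives the following.

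**Theorem 0.4** (See Corol. 3.3). *Let $A$ be a finitely generated, positively $\mathbb Z^r$-graded algebra over a field $k$. Suppose that the torus $\mathbb G_m^r$ has only finitely many one-dimensional orbits on $\operatorname{Spec}(A\otimes_k\bar k)$. If $A$ is $K_2$-regular, then it is a polynomial ring.*

Thus Question 0.1 has a positive answer, in every characteristic, for toric varieties, for Schubert varieties and all other torus-stable subschemes of flag varieties, and for generic determinantal and Pfaffian rings (Ex. 3.4–3.6).

Our last result requires no grading.

**Theorem 0.5** (See Thm. 4.1 and Corol. 4.2). *Let smooth complex projective varieties $Y_s$ degenerate, in a flat projective family over a smooth curve, to a variety $X$ with isolated singularities. If the local rings of $X$ are $K_2$-regular, then specialisation $H^*(X,\mathbb Q)\to H^*(Y_s,\mathbb Q)$ is an isomorphism.*

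*Hence an isolated singularity is not $K_2$-regular if it has a smoothing whose Milnor fibre has non-zero reduced rational cohomology.*

A singular isolated complete intersection has positive Milnor number, so this extends the isolated case of Shen's theorem.

Theorems 0.2–0.4 have a common proof, which uses neither resolution of singularities nor cdh descent. It has two components. Firstly, if $NK_n(A)=0$, then the graded version of this group is divisible by $1-q$, where $q$ is the shift of grading. Secondly, an equation of $A$ of degree $m$ acts on a Koszul complex and so defines a graded Nil class. Its trace is a non-zero multiple of a $K$-theoretic Euler class in $k[q^{\pm1}]/(q^m-1)$. Under our hypotheses such an element cannot be infinitely divisible by $1-q$.

Several of the ingredients are classical. The divisibility comes from the twisted Bass–Heller–Swan theorem of W. Lück and W. Steimle [LS]. The use of Euler classes follows the localisation theorems of G. Segal [Se] and R. Thomason [Th]. The Nil classes generalise the symbols found by R. K. Dennis and M. Krusemeyer [DK] on the coordinate axes. The proof of Theorem 0.5 adapts the base change argument of P. Du Bois and P. Jarraud [DJ] to derived de Rham cohomology. For complete intersections, R. Friedman and R. Laza [FL] extended that argument to forms of higher degree.

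### Leitfaden

1. Section 1 proves the divisibility principle, using the facts collected in Appendix A.
2. Thm. 0.2 is proved in §2.
3. Thms. 0.3 and 0.4 are proved in §3, using §1 and Prop. 2.3.
4. Thm. 0.5 is proved in §4, which is independent of the rest.

### Notation, etc.

Rings are commutative and $K$-theory is non-connective. A *dg ring* is concentrated in homological degrees $\ge0$ and is graded commutative, with odd elements squaring to zero. A *graded dg ring* has an additional $\mathbb Z$-grading, preserved by the differential. From now on we call this grading the *weight*, also for ordinary graded rings.

The weight zero part of $C$ is denoted $C^{(0)}$. The $K$-groups of perfect graded $C$-modules are denoted $K_n^{\mathrm{gr}}(C)$. They are $\mathbb Z[q^{\pm1}]$-modules, where $q$ raises weights by one.

For $m\ge0$ put $\Lambda_m=\mathbb Z[q^{\pm1}]/(q^m-1)$, so that $\Lambda_0=\mathbb Z[q^{\pm1}]$. An element of a $\mathbb Z[q^{\pm1}]$-module $M$ is *infinitely divisible* if it lies in $\bigcap_j(1-q)^jM$.

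Finally, $k[\epsilon]=k\oplus k\epsilon$ is the dg ring with zero differential and $\epsilon$ in homological degree **one**. We write $\widetilde K_n(k[\epsilon])=\ker(K_n(k[\epsilon])\to K_n(k))$.

## 1. Divisibility in graded Nil groups

This section proves Proposition 1.3, on which Sections 2 and 3 depend. We begin by recording what the vanishing of $NK_n$ says about graded modules.

**Lemma 1.1.** *Let $A$ be a graded ring with $NK_n(A)=0$. Give $t$ any weight, and put*
$$N=\ker\big(K_n^{\mathrm{gr}}(A[t])\xrightarrow{\,t\mapsto0\,}K_n^{\mathrm{gr}}(A)\big).$$
*Then $N=(1-q)N$.*

*Proof.* Let $\mathcal A$ be an additive category with an automorphism $\varphi$. Its twisted Laurent category $\mathcal A_\varphi[u^{\pm1}]$ has the same objects, and morphism groups $\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(\varphi^iP,Q)$. By [LS, Thm. 0.1], the canonical map from the mapping torus of $K(\varphi^{-1})$ to $K(\mathcal A_\varphi[u^{\pm1}])$ is split injective on homotopy groups. The Wang sequence therefore shows that the kernel of $K_n(\mathcal A)\to K_n(\mathcal A_\varphi[u^{\pm1}])$ is $(1-\varphi)K_n(\mathcal A)$.

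Take for $\mathcal A$ the finitely generated graded free $A[t]$-modules, with weight-preserving maps, and for $\varphi$ the shift. Every linear map between such modules is uniquely a finite sum of homogeneous maps. So the twisted Laurent category is equivalent to the category of finitely generated free $A[t]$-modules, and the sequence
$$K_n^{\mathrm{gr}}(A[t])\xrightarrow{1-q}K_n^{\mathrm{gr}}(A[t])\longrightarrow K_n(A[t])$$
is exact.

The second arrow sends $N$ into $NK_n(A)=0$. Hence $N\subseteq(1-q)K_n^{\mathrm{gr}}(A[t])$. Since $A\to A[t]$ is a graded section of $t\mapsto0$, the module $N$ is a direct summand of $K_n^{\mathrm{gr}}(A[t])$. Projecting onto it completes the proof. ∎

Next we construct classes to which the lemma can be applied. Suppose that we are given:

- a graded dg ring $C$;
- homogeneous elements $x_1,\dots,x_s\in C$ of homological degree zero, with weights $w_1,\dots,w_s$;
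- an integer $m\ge0$, and a map of dg rings $\rho:C\to D$ which kills each $x_i$ and every homogeneous element whose weight is not in $m\mathbb Z$.

Let $B=C\langle e_1,\dots,e_s\rangle$ be the Koszul algebra. Thus $e_i$ is an exterior variable of homological degree one and weight $w_i$, with $de_i=x_i$. Let $\theta:B\to D$ extend $\rho$ by $e_i\mapsto0$.

Since $B$ is a perfect graded $C$-module, the functor $P\mapsto P\otimes^L_{B^{(0)}}B$ defines a homomorphism
$$\Psi:K_n(B^{(0)})\longrightarrow K_n^{\mathrm{gr}}(C).$$
Now reduce weights modulo $m$ and place $D$ in weight zero. Then $\rho$ is a map of $\mathbb Z/m$-graded dg rings. By (A1), base change along it defines a $\mathbb Z[q^{\pm1}]$-linear map
$$\Phi:K_n^{\mathrm{gr}}(C)\longrightarrow K_n(D)\otimes_{\mathbb Z}\Lambda_m .$$

**Lemma 1.2** (Self-intersection formula). *For every $\eta\in K_n(B^{(0)})$,*
$$\Phi\Psi(\eta)=\theta_*\eta\otimes\prod_{i=1}^s(1-q^{w_i}).$$

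*Proof.* As $B$ is semi-free over $C$, the composite is induced by the $\mathbb Z/m$-graded $(B^{(0)},D)$-bimodule
$$B\otimes_CD=D\langle e_1,\dots,e_s\rangle.$$
In this dg ring $de_i=\rho(x_i)=0$. So the powers of the ideal $(e_1,\dots,e_s)$ form a finite filtration by graded dg sub-bimodules.

The $j$-th quotient is the direct sum of the bimodules $D\cdot e_{i_1}\cdots e_{i_j}$, for $i_1<\dots<i_j$. Each is a copy of $D[j]$ in weight $w_{i_1}+\dots+w_{i_j}$, on which $B^{(0)}$ acts through $\theta$. It therefore contributes $\theta_*\eta\otimes(-1)^jq^{w_{i_1}+\dots+w_{i_j}}$. The formula follows by additivity. ∎

**Proposition 1.3.** *Let $A$ be a graded ring with $NK_n(A)=0$, and $C\to A$ a quasi-isomorphism of graded dg rings. Let $x_i\in C$ and $B$ be as above, and give $t$ any weight. Let $\rho:C[t]\to D$ be a map of dg rings killing the $x_i$ and all homogeneous elements of weight outside $m\mathbb Z$. Extend it to $\theta:B[t]\to D$ by $e_i\mapsto0$.*

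*If $\eta\in K_n(B[t]^{(0)})$ vanishes in $K_n(B^{(0)})$ under $t\mapsto0$, then*
$$\theta_*\eta\otimes\prod_{i=1}^s(1-q^{w_i})\in K_n(D)\otimes\Lambda_m$$
*is infinitely divisible.*

*Proof.* Apply the preceding construction to $C[t]$. The map $\Psi$ commutes with $t\mapsto0$, and $K^{\mathrm{gr}}(C[t])\simeq K^{\mathrm{gr}}(A[t])$. So $\Psi(\eta)$ lies in the module $N$ of Lemma 1.1, and is infinitely divisible. The same is then true of $\Phi\Psi(\eta)$, which is computed by Lemma 1.2. ∎

When $m=0$ we will combine the proposition with the following observation.

**Lemma 1.4.** *Let $M$ be an abelian group, $\eta\in M$, and $w_1,\dots,w_s$ non-zero integers. If $\eta\otimes\prod_i(1-q^{w_i})$ is infinitely divisible in $M\otimes\Lambda_0=M[q^{\pm1}]$, then $\eta=0$.*

*Proof.* Define the width of a non-zero element of $M[q^{\pm1}]$ as the difference between its highest and lowest exponents. For $w\ne0$, multiplication by $1-q^w$ is injective and increases the width by $|w|$. So only zero is infinitely divisible, and injectivity then gives $\eta=0$. ∎

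## 2. The case of cones over an arithmetic base

Let $A$ be a standard graded algebra over a field. Write $A=\operatorname{Sym}(A_1)/I$, and let $\mathfrak m$ be the irrelevant ideal of $\operatorname{Sym}(A_1)$. We say that $A$ has a *minimal relation of degree $m$* if $(I/\mathfrak mI)_m\neq0$. Necessarily $m\ge2$. The aim of this section is the following theorem.

**Theorem 2.1.** *Let $k$ be a Noetherian domain whose fraction field $F$ has characteristic zero, and let $A$ be a standard graded $k$-algebra. Suppose that $A\otimes_kF$ has a minimal relation of degree $m$, where $m$ is not a unit of $k$. Then $NK_n(A)\ne0$ for every even $n\ge2$.*

It implies Theorem 0.2, in a slightly more general form.

**Corollary 2.2.** *Let $k$ be a regular Noetherian domain of characteristic zero in which no prime number is invertible. Then conditions (1)–(4) of Theorem 0.2 are equivalent for every flat, standard graded $k$-algebra $A$.*

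*Proof.* The implications (4)⇒(1) and (2)⇒(3) are clear, and (1)⇒(2) is Quillen's homotopy invariance.

Assume (3). No integer $m\ge2$ is a unit of $k$, so $A\otimes_kF$ has no minimal relations, by Theorem 2.1. Thus the surjection $\operatorname{Sym}_k(A_1)\to A$ has torsion kernel. But $A_1$ is finitely generated and flat, hence projective. So $\operatorname{Sym}_k(A_1)$ is torsion-free and the kernel is zero. ∎

To prove the theorem we attach Nil classes to a relation. We allow arbitrary weights, since the construction is needed again in Section 3. For $c\in k$, let $c_*$ be the endomorphism of $K_n(k[\epsilon])$ induced by $\epsilon\mapsto c\epsilon$.

**Proposition 2.3.** *Let $k$ be a ring, and grade $R=k[x_1,\dots,x_e]$ by giving $x_i$ weight $w_i\in\mathbb Z$. Let $I\subseteq\mathfrak m=(x_1,\dots,x_e)$ be a homogeneous ideal, and $A=R/I$. Suppose given:*

- *a homogeneous element $f\in I$ of weight $m\ge0$, lying in the ideal $(x_1,\dots,x_s)$;*
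- *a $k$-linear map $\lambda:I/\mathfrak mI\to k$ vanishing in all weights other than $m$.*

*Put $c=\lambda(f)$. If $NK_n(A)=0$, then for every $\eta\in\widetilde K_n(k[\epsilon])$ the element*
$$c_*\eta\otimes\prod_{i=1}^s(1-q^{w_i})\in K_n(k[\epsilon])\otimes\Lambda_m$$
*is infinitely divisible.*

*Proof.* Let $C=R\oplus I\sigma$ be the graded dg ring with a copy $I\sigma$ of $I$ in homological degree one, and $d(g\sigma)=g$. The projection $C\to A$ is a quasi-isomorphism.

Give $t$ weight $-m$, and define $\rho:C[t]\to k[\epsilon]$ by
$$\rho(r)=r(0)\quad(r\in R),\qquad \rho(g\sigma)=\lambda(g)\epsilon\quad(g\in I),\qquad\rho(t)=1 .$$
This is multiplicative because $\lambda(rg)=r(0)\lambda(g)$. It commutes with the differentials because $I\subseteq\mathfrak m$. It kills the $x_i$, and all homogeneous elements of weight outside $m\mathbb Z$.

Let $B$ be the Koszul algebra of $C$ on $x_1,\dots,x_s$. Write $f=\sum_{i\le s}y_ix_i$, with $y_i$ homogeneous of weight $m-w_i$. Then
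$$z=t\Big(f\sigma-\sum_{i\le s}y_ie_i\Big)\in B[t]$$
is a cycle of homological degree one and weight zero. It has square zero, so $\epsilon\mapsto z$ defines a map of dg $k$-algebras $\iota:k[\epsilon]\to B[t]^{(0)}$.

After setting $t=0$, the map $\iota$ factors through $k$, so $\iota_*\eta$ vanishes in $K_n(B^{(0)})$. On the other hand $\theta\iota(\epsilon)=c\epsilon$, so $\theta_*\iota_*\eta=c_*\eta$. Now apply Proposition 1.3 to $\iota_*\eta$. ∎

*Proof of Theorem 2.1.* Write $A=k[x_1,\dots,x_e]/I$, with all $x_i$ of weight one. By hypothesis the finitely generated $k$-module $(I/\mathfrak mI)_m$ has positive rank. So there are a linear form $\lambda$ on it and an element $f\in I_m$ with $c=\lambda(f)\ne0$. Extend $\lambda$ by zero to the other weights.

Suppose that $NK_{2a}(A)=0$ for some $a\ge1$. Lemma A.1 provides a trace $\tau:K_{2a}(k[\epsilon])\to k$. It also provides a class $\eta\in\widetilde K_{2a}(k[\epsilon])$, coming from $\mathbb Z[\epsilon]$, such that $\tau(\eta)$ is a non-zero integer $\nu$. Apply Proposition 2.3 with $s=e$, and then apply $\tau\otimes1$. We find that
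$$\omega=\nu c^a(1-q)^e\in k[q]/(q^m-1)$$
is infinitely divisible.

Choose a prime $p$ dividing $m$ which is not a unit of $k$. Pass to the quotient ring
$$\Lambda=k[q]/(1+q+\dots+q^{p-1}).$$
This is Noetherian and free over $k$, and $\Lambda/(1-q)=k/p\ne0$. In particular $1-q$ divides $p$ in $\Lambda$. So $\omega$ divides the non-zero element $\nu c^ap^e$ of $k$, and is a non-zero-divisor of $\Lambda$.

By Krull's intersection theorem, $\bigcap_j(1-q)^j\Lambda$ is killed by an element of the form $1-(1-q)b$. This element kills $\omega$, so it is zero. Then $1-q$ is a unit of $\Lambda$, contradicting $k/p\ne0$. ∎

**Remark 2.4.** The proof uses that the loci $q=1$ and $q=\zeta_p$ meet in characteristic $p$. When $m$ is invertible in $k$ they are disjoint, and $\omega$ is infinitely divisible. This is why the argument says nothing about a general cone over a field of characteristic zero. In the next section a second grading allows us to take $m=0$ instead.

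## 3. Torus actions

### 3.1 Fixed loci

For a graded ring $A$, let $\bar A$ be the quotient by the ideal generated by the homogeneous elements of non-zero weight. Its spectrum is the fixed locus of $\mathbb G_m$ on $\operatorname{Spec}A$.

**Theorem 3.1.** *Let $A$ be a graded Noetherian ring and $n\le2$. If $NK_n(A)=0$, then $NK_n(\bar A)=0$. If $A$ is $K_n$-regular, then so is $\bar A$.*

*Proof.* Choose homogeneous generators $x_1,\dots,x_s$ of $\ker(A\to\bar A)$, with non-zero weights $w_i$. Let $B$ be their Koszul algebra over $A$, so that $H_0(B^{(0)})=\bar A$. Give $t$ weight zero, and let $\rho:A[t]\to\bar A[t]$ be the projection.

The restriction of $\theta$ to $B[t]^{(0)}=B^{(0)}[t]$ is the projection onto $H_0$. By (A2) it is surjective on $K_n$, and hence on the direct summand $NK_n$. So every $\bar\eta\in NK_n(\bar A)$ is of the form $\theta_*\eta$, where $\eta$ vanishes at $t=0$.

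Proposition 1.3, with $C=A$ and $m=0$, shows that $\bar\eta\otimes\prod_i(1-q^{w_i})$ is infinitely divisible. So $\bar\eta=0$ by Lemma 1.4.

For the second assertion, apply the first to the rings $A[t_1,\dots,t_r]$, with the $t_i$ of weight zero. ∎

### 3.2 Multigraded rings

Let $k$ be a field. A finitely generated $\mathbb Z^r$-graded $k$-algebra $A$ is *positively graded* if it has homogeneous generators whose degrees lie in a common open half-space of $\mathbb Q^r$. For a ray $L=\mathbb Q_{\ge0}\gamma$ in that half-space, put
$$A^L=A/(A_\delta:\delta\notin L).$$

**Theorem 3.2.** *Let $A$ be a finitely generated, positively $\mathbb Z^r$-graded $k$-algebra which is $K_2$-regular. Then:*

1. *Every $A^L$ is $K_2$-regular.*
2. *If every $A^L$ is regular, then $A$ is a polynomial ring.*

Before the proof we give the main consequence and some examples.

**Corollary 3.3.** *Let $A$ be as in Theorem 3.2. If $\mathbb G_m^r$ has only finitely many one-dimensional orbits on $\operatorname{Spec}(A\otimes_k\bar k)$, then $A$ is a polynomial ring.*

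*Proof.* Every $\bar k$-point of $\operatorname{Spec}A^L$ other than the origin has a one-dimensional orbit. Hence $\dim A^L\le1$. A $K_2$-regular algebra of finite type over a field, of dimension at most one, is regular by Vorst's theorem ([Vo1, Thm. 3.6], [Vo2]). So the two parts of Theorem 3.2 apply in turn. ∎

In the examples we use that a ring is $K_2$-regular if and only if its localisations at maximal ideals are [Vo1, 1.9].

**Example 3.4** (Monoid algebras). Let $M\subseteq\mathbb Z^r$ be a finitely generated monoid with no non-zero units, not necessarily normal. The torus has finitely many orbits on $\operatorname{Spec}\bar k[M]$. So $k[M]$ is $K_2$-regular if and only if it is a polynomial ring.

A normal affine toric variety has coordinate ring $k[M][\mathbb Z^j]$ for some such $M$, and $k[M]$ is a retract of this ring. So over any field, a toric variety with $K_2$-regular local rings is smooth. In characteristic zero this recovers [HH].

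**Example 3.5** (Subschemes of flag varieties). Let $G$ be a split reductive group, with split maximal torus $T$ and parabolic subgroup $P\supseteq T$. Then $G/P$ is covered by $T$-stable affine spaces. On each of them the degrees of the coordinates are distinct roots lying in an open half-space, so there are only finitely many one-dimensional orbits.

Hence a $T$-stable closed subscheme of $G/P$ with $K_2$-regular local rings is smooth. This includes all Schubert and Richardson varieties.

**Example 3.6** (Cones with finitely many fixed lines). Let a split torus $T$ act on a standard graded $k$-algebra $A$ by graded automorphisms, with finitely many geometric fixed points on $\operatorname{Proj}A$. Then Corollary 3.3 applies to the action of $T\times\mathbb G_m$.

This covers generic and symmetric determinantal rings, Pfaffian rings, Stanley–Reisner rings, cones over flag varieties, and closures of nilpotent orbits in complex semisimple Lie algebras.

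*Proof of Theorem 3.2.* Choose a minimal homogeneous presentation $A=R/I$, with $R=k[x_1,\dots,x_e]$ and $I\subseteq\mathfrak m^2$.

Given a ray $L$, number the variables so that $x_1,\dots,x_s$ are those whose degree is not in $L$. By positivity, none of these degrees lies on the line spanned by $L$. So there is a homomorphism $\mathbb Z^r\to\mathbb Z$ which vanishes on $L\cap\mathbb Z^r$ and takes non-zero values $w_1,\dots,w_s$ on them. For the resulting $\mathbb Z$-grading,
$$\bar A=A/(x_1,\dots,x_s)=A^L .$$
Part (1) now follows from Theorem 3.1.

For (2), suppose that $I\ne0$. Choose a multihomogeneous element $f\in I\setminus\mathfrak mI$. Let $L$ be the ray through its degree, and use the $\mathbb Z$-grading just constructed, in which $f$ has weight zero.

The ring $A^L$ is the quotient of $k[x_{s+1},\dots,x_e]$ by the image of $I$. This image lies in the square of the irrelevant ideal, so it vanishes because $A^L$ is regular. Thus $f\in(x_1,\dots,x_s)$.

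Choose a linear form $\lambda$ on $I/\mathfrak mI$, supported in weight zero, with $\lambda(f)=1$. Apply Proposition 2.3 with $m=0$ and $n=2$. Together with Lemma 1.4, it shows that $\widetilde K_2(k[\epsilon])=0$. This contradicts (A3), so $I=0$. ∎

**Remark 3.7.** Suppose that Question 0.1 has a counterexample among positively graded $k$-algebras, and take one with the fewest generators. Theorem 3.2 shows that, in any positive multigrading of it, the degrees of the generators lie on a single ray.

## 4. Degenerations and smoothings

In this section we work over $\mathbb C$. Let $S$ be a smooth affine curve with a point $0$. Let $g:Y\to S$ be flat and projective, and smooth over $S\setminus\{0\}$. Put $X=Y_0$. For a small disc $\Delta$ around $0$ and $s\in\Delta\setminus\{0\}$, there is a specialisation map
$$\mathrm{sp}:H^m(X,\mathbb Q)\cong H^m(g^{-1}\Delta,\mathbb Q)\longrightarrow H^m(Y_s,\mathbb Q).$$

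**Theorem 4.1.** *If $X$ has isolated singularities and $K_2$-regular local rings, then $\mathrm{sp}$ is an isomorphism for all $m$.*

**Corollary 4.2.** *Let $x$ be an isolated singular point of a complex variety $X'$, with $\mathcal O_{X',x}$ being $K_2$-regular. Then the Milnor fibre $M$ of any smoothing of $(X',x)$ satisfies $\widetilde H^*(M,\mathbb Q)=0$.*

In particular, a smoothable isolated singularity whose link is not a rational homology sphere is never $K_2$-regular.

We begin by recalling how $K$-regularity constrains the cotangent complex. Write $\mathbb L^j_X$ for the $j$-th derived exterior power of $\mathbb L_{X/\mathbb C}$, and $\underline\Omega^j_X$ for the $j$-th Du Bois complex. Let $\mathcal F^j$ be the homotopy fibre of $\mathbb L^j_X\to\underline\Omega^j_X$. It is acyclic on the smooth locus. If $\mathcal O_{X,x}$ is $K_2$-regular, then
$$H^i(\mathcal F^j)_x=0\qquad\text{for all }j\ge0\text{ and }i\ge j-1.\tag{$*$}$$
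This is [CHW, Corol. 1.7, Lem. 2.3, Prop. 4.8]; see also [HW, §2]. It is the only consequence of $K_2$-regularity which we use.

Fix $p\ge0$. We need a concrete model for the derived de Rham complex truncated in form degrees $\le p$. Embed $Y$ in $P=\mathbb P^N\times S$. Choose a dg $\mathcal O_P$-algebra resolution $\mathcal A\to\mathcal O_Y$ which is freely generated by one vector bundle in each positive homological degree. Put
$$\mathcal K=\operatorname{Tot}\big(\Omega^0_{\mathcal A/S}\to\dots\to\Omega^p_{\mathcal A/S}\big).$$

The terms of $\mathcal K$ are vector bundles on $P$, and its differentials are $\mathcal O_S$-linear differential operators. It has a finite filtration with graded pieces $\mathbb L^j_{Y/S}[-j]$, for $0\le j\le p$. By flatness, its restriction $\mathcal K_s$ to a fibre is the corresponding complex for $Y_s$.

We pass to the analytification, which by GAGA does not change the hypercohomology of the fibres. The constant $1$ is a cocycle of $\mathcal K$, and $\mathcal K$ is acyclic outside $Y$. So there is a map $\mathbb C_Y\to\mathcal K$ in the derived category, compatible with restriction to fibres.

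**Lemma 4.3.** *Suppose that $X$ has isolated singularities, all satisfying $(*)$. For $m\ge2p-1$, the map $H^m(X,\mathbb C)\to\mathbb H^m(\mathcal K_0)$ is surjective, with kernel $F^{p+1}H^m(X,\mathbb C)$.*

*Proof.* Functoriality along a hyperresolution gives a filtered map $\mathcal K_0\to\underline\Omega^\bullet_X/F^{p+1}$ preserving the constant $1$ (see [Bh, §5]). By Deligne and Du Bois [De, DB], the composite
$$H^m(X,\mathbb C)\longrightarrow\mathbb H^m(\mathcal K_0)\longrightarrow\mathbb H^m(\underline\Omega^\bullet_X/F^{p+1})$$
is surjective with kernel $F^{p+1}$.

The fibre of the filtered map has graded pieces $\mathcal F^j[-j]$, for $j\le p$. These are supported on a finite set, so by $(*)$ their hypercohomology vanishes in degrees $\ge2j-1$. The second arrow is therefore an isomorphism for $m\ge2p-1$. ∎

**Lemma 4.4.** *Under the hypotheses of Lemma 4.3:*

1. *If $m\ge2p-1$, then $\dim H^m(Y_s,\mathbb C)/F^{p+1}\le\dim H^m(X,\mathbb C)/F^{p+1}$.*
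2. *If $m\ge2p$, then the kernel of $\mathrm{sp}$ is contained in $F^{p+1}H^m(X,\mathbb C)$.*

*Proof.* Let $\mathcal H^m$ be the $m$-th hyper direct image of $\mathcal K$ on $\Delta$. It is a coherent sheaf. Away from $0$ it is the vector bundle with fibres $H^m(Y_s,\mathbb C)/F^{p+1}$. If $t$ is a coordinate at $0$, there is an exact sequence
$$0\to\mathcal H^m/t\mathcal H^m\to\mathbb H^m(\mathcal K_0)\to\ker\big(t:\mathcal H^{m+1}\to\mathcal H^{m+1}\big)\to0 .$$

A class $\alpha\in H^m(X,\mathbb C)=H^m(g^{-1}\Delta,\mathbb C)$ defines a section $\tilde\alpha$ of $\mathcal H^m$. Its value at $s\neq0$ is $\mathrm{sp}(\alpha)$ modulo $F^{p+1}$. Its value at $0$ maps to the image of $\alpha$ in $\mathbb H^m(\mathcal K_0)$.

For $m\ge2p-1$, Lemma 4.3 therefore shows that the left ar of the sequence is an isomorphism. This has two consequences:
$$\mathcal H^m/t\mathcal H^m\cong H^m(X,\mathbb C)/F^{p+1},\qquad \mathcal H^{m+1}\text{ is torsion-free at }0.$$
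The first gives (1).

Now let $m\ge2p$, so that $\mathcal H^m$ is itself torsion-free at $0$. If $\mathrm{sp}(\alpha)=0$, then $\tilde\alpha$ vanishes away from $0$, and hence also at $0$. So $\alpha\in F^{p+1}$. ∎

These statements concern only about half of the Hodge filtration. Hodge symmetry and the monodromy weight filtration supply the rest.

*Proof of Theorem 4.1.* Fix $m$, and let $H$ be $H^m(Y_s,\mathbb Q)$ with its limit mixed Hodge structure. We use the following standard facts [De, Sc, St].

- The weights of $H^m(X)$ are at most $m$, and $\mathrm{sp}$ is a morphism of mixed Hodge structures.
- The steps of the Hodge filtration of $H$ have the same dimensions as those of $H^m(Y_s)$.
- The weight filtration of $H$ is the monodromy filtration, centred at $m$, of the logarithm $N$ of the unipotent part of the monodromy. Moreover $N\circ\mathrm{sp}=0$.

First take $p=\lfloor m/2\rfloor$. By Lemma 4.4(2), a rational class in $\ker(\mathrm{sp})$ lies in $F^{p+1}\cap\overline{F^{p+1}}$. This intersection is zero, since the weights are at most $m<2p+2$. So $\mathrm{sp}$ is injective.

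Next take $p=\lfloor(m+1)/2\rfloor$. By strictness, $\mathrm{sp}$ remains injective modulo $F^{p+1}$. By Lemma 4.4(1), it is then bijective modulo $F^{p+1}$. So its cokernel $Q$ satisfies $Q_{\mathbb C}=F^{p+1}Q_{\mathbb C}$, and has weights at least $2p+2\ge m+2$. Therefore
$$W_{m+1}H\subseteq\operatorname{im}(\mathrm{sp})\subseteq W_mH\cap\ker N .$$

In particular $N:\operatorname{gr}^W_jH\to\operatorname{gr}^W_{j-2}H$ is zero for $j\le m+1$. For a monodromy filtration centred at $m$, these maps are surjective. So $\operatorname{gr}^W_jH=0$ for $j<m$, and by symmetry also for $j>m$. Hence $H=W_{m+1}H=\operatorname{im}(\mathrm{sp})$. ∎

*Proof of Corollary 4.2.* The ring $\mathcal O_{X',x}$ is normal, by [HW]. By E. Looijenga's globalisation theorem [Lo, Appendix], any smoothing of an isolated singularity is isomorphic to the germ, at a point $y$, of a flat projective morphism $g:Y\to\mathbb A^1$ which is smooth along $Y_0\setminus\{y\}$. After shrinking the base, we are in the situation of this section.

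The pointed varieties $(X',x)$ and $(Y_0,y)$ have a common étale neighbourhood [Ar, Corol. 2.6]. The formation of $\mathcal F^j$ commutes with étale pullback. So $y$ satisfies $(*)$, and the proof of Theorem 4.1 applies to $g$. The claim now follows from the exact sequence
$$H^m(Y_0)\xrightarrow{\mathrm{sp}}H^m(Y_s)\to\widetilde H^m(M)\to H^{m+1}(Y_0)\xrightarrow{\mathrm{sp}}H^{m+1}(Y_s)$$
of rational cohomology groups. ∎

## A. The $K$-theory of dg rings

We collect here the standard facts used above. The $K$-theory of a dg ring, graded or not, is that of its perfect modules. It is invariant under quasi-isomorphism, and for ordinary rings it agrees with the usual definition.

**(A1)** Let $D$ be $\mathbb Z/m$-graded and concentrated in weight zero. A perfect graded $D$-module is then a finitely supported family of perfect $D$-modules indexed by $\mathbb Z/m$. So the graded $K$-groups of $D$ are $K_n(D)\otimes\Lambda_m$.

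**(A2)** The map $K_n(D)\to K_n(H_0D)$ is bijective for $n\le1$ and surjective for $n=2$ ([Wa, Prop. 1.1], [LT, Lem. 2.4]).

**(A3)** Waldhausen's calculation of the first relative $K$-group [Wa, Prop. 1.2] gives $\widetilde K_2(k[\epsilon])\cong k$ for every commutative ring $k$.

**Lemma A.1.** *Let $a\ge1$. There are homomorphisms $\tau:K_{2a}(k[\epsilon])\to k$, natural in $k$, such that $\tau\circ c_*=c^a\tau$ for all $c\in k$. For $k=\mathbb Z$, the restriction of $\tau$ to $\widetilde K_{2a}(\mathbb Z[\epsilon])$ is non-zero.*

*Proof.* The normalised Hochschild complex of $k[\epsilon]$ over $k$ has zero differential, and is free of rank one in each degree. It has basis
$$u_a=1\otimes\epsilon^{\otimes a}\ \text{ in degree }2a,\qquad v_a=\epsilon\otimes\epsilon^{\otimes(a-1)}\ \text{ in degree }2a-1.$$
Let $\tau$ be the coefficient of $u_a$ in the Dennis trace. The endomorphism $\epsilon\mapsto c\epsilon$ multiplies $u_a$ by $c^a$, which gives the stated formula.

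By Goodwillie's theorem [Go], the Chern character identifies $\widetilde K_{2a}(\mathbb Z[\epsilon])\otimes\mathbb Q$ with the reduced negative cyclic homology $\widetilde{HC}{}^-_{2a}(\mathbb Q[\epsilon])$. This Chern character lifts the Dennis trace. The element $u_a$ is killed by Connes' operator in the normalised complex, so it lifts to negative cyclic homology. Hence a non-zero multiple of $u_a$ is the trace of a class in $\widetilde K_{2a}(\mathbb Z[\epsilon])$. ∎
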